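\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Flock}{\operatorname{Lock_F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Typical finite optimization for expanding Markov maps]{Typical finite optimization and its limits for expanding Markov maps with infinitely many branches}
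\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37A99; Secondary: 37A05, 37C50, 37E05, 37A44.}
\keywords{Ergodic optimization, limit-maximizing measure, typical finite optimization, Markov map, Gauss map, prevalence}

\begin{abstract}
We prove a structure theorem for ergodic optimization over expanding Markov systems, in any dimension, whose cells overlap in a countable set. A typical H\"older potential either has a unique, stable, finitely supported limit-maximizing measure, or has all its limit-maximizing measures on the set where the cells accumulate. Typical finite optimization, conjectured by Huang, Jenkinson and Li for the Gauss map, therefore holds for every uniformly expanding full-branch system. For Markov interval maps we find the exact thresholds: two accumulation points always give typical finite optimization, three can destroy typical uniqueness, and infinitely many can destroy finite support. We also construct a piecewise affine full-branch map for which finite optimization holds on an open dense set of Lipschitz potentials but is not prevalent.
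\end{abstract}

\maketitle

\section{Introduction}

This article concerns ergodic optimization for expanding maps with infinitely many branches. For such a map $T$ of a compact metric space $X$, the set $\cM(X,T)$ of invariant probability measures is usually not weak$^*$ closed, and a continuous potential $\phi\colon X\to\R$ may have no maximizing measure. One therefore maximizes $\int\phi\,\mathrm{d}\mu$ over the closure $\overline{\cM(X,T)}$. The measures attaining the maximum are called \emph{limit-maximizing}.

For open expanding maps of compact spaces, Contreras \cite{Co16} proved the conjecture of Yuan \& Hunt \cite{YH99} that an open dense set of H\"older potentials have a unique maximizing measure, carried by a periodic orbit. Huang, Jenkinson \& Li \cite{HJL25} discovered that this is false for the Gauss map: there, a measure built from the finite continued fraction of a rational number can be limit-maximizing for an open set of potentials. They proposed the following replacement. A potential has the \emph{finite optimization property} if it has exactly one limit-maximizing measure and this measure has finite support. \emph{Typical finite optimization (TFO)} holds if the potentials with this property contain an open dense set. They conjectured TFO for the Gauss map, and established it within two classes of potentials, the essentially compact and the rationally maximized ones.

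The Gauss map is special in several ways. It is one-dimensional, its branches are full, and they accumulate at a single point. Our aim is to determine which of these features matter.

\subsection{Main results}
We describe expanding maps by their inverse branches, as in \cite{MU03}.

\begin{definition}\label{d_system}
A \emph{Markov system} on a compact metric space $(X,d)$ consists of a directed multigraph with at least one closed path, a nonempty compact \emph{cell} $X_v\subseteq X$ for each vertex $v$, and a map $g_e\colon X_v\to X_{v'}$ for each edge $e$ from $v$ to $v'$. We require constants $L\ge1$ and $\theta\in(0,1)$ such that, for each path $w=e_1\dots e_n$, the map $g_w\coloneqq g_{e_n}\circ\dots\circ g_{e_1}$ is $L\theta^n$-Lipschitz. The sets of vertices and edges may have any cardinality.

For a closed path $w$, the fixed point of $g_w$ determines a periodic orbit, whose equidistribution is denoted by $\mu_w$. Let $\cM$ be the closed convex hull of the measures $\mu_w$. A \emph{limit-maximizing measure} for $\phi$ is one that maximizes $\int\phi\,\mathrm{d}\mu$ over $\cM$.

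The \emph{overlap set} $O$ consists of the points lying in at least two cells. The \emph{accumulation set} $Z$ consists of the points all of whose neighbourhoods meet infinitely many cells.
\end{definition}

For expanding Markov interval maps, defined in Subsection~\ref{ss_interval}, the set $O$ is countable and $\cM=\overline{\cM(X,T)}$. We say that a potential has the \emph{finite locking property} if it has the finite optimization property and all nearby potentials have the same unique limit-maximizing measure. Throughout, $\alpha\in(0,1]$, and $C^{0,\alpha}(X)$ is the Banach space of $\alpha$-H\"older functions.

Our first theorem shows that the accumulation set is the only possible obstruction to TFO.

\begin{thmx}[Structure theorem]\label{t_structure}
For a Markov system with countable overlap set, there is an open dense subset of $C^{0,\alpha}(X)$ each of whose members $\phi$ satisfies one of the following:
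\begin{enumerate}[label=\rm(\roman*)]
\item $\phi$ has the finite locking property;
\item every limit-maximizing measure for $\phi$ is supported on the accumulation set $Z$.
\end{enumerate}
\end{thmx}

A full-branch map needs only one cell, namely $X$ itself, however its branches accumulate. Alternative (ii) then disappears.

\begin{thmx}[TFO for finitely many images]\label{t_TFO}
The finite locking property is open and dense in $C^{0,\alpha}(X)$ for every Markov system with finitely many vertices and countable overlap set. In particular this holds for
\begin{enumerate}[label=\rm(\roman*)]
\item every uniformly contracting family of self-maps of a compact metric space, and
\item every expanding Markov interval map whose branches have finitely many distinct images.
\end{enumerate}
\end{thmx}

The Gauss map belongs to both classes, so the conjecture of \cite{HJL25} follows. Part (i) also covers, for instance, all Cartesian powers of the Gauss map. It assumes no conformality, no distortion bound and no separation of the branches.

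With infinitely many images, the answer in dimension one is governed by the cardinality of $Z$.

\begin{thmx}[Sharp thresholds for interval maps]\label{t_interval}
Let $T$ be an expanding Markov map of $I=[0,1]$, with accumulation set $Z$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\card Z\le2$, then TFO holds in $C^{0,\alpha}(I)$.
\item If $Z$ is finite, then for an open dense set of $\phi\in C^{0,\alpha}(I)$ all limit-maximizing measures have finite support.
\end{enumerate}
Both statements are sharp, even among piecewise affine maps:
\begin{enumerate}[label=\rm(\roman*),resume]
\item There is a map with $\card Z=3$ for which the potentials with more than one limit-maximizing measure are dense in a nonempty open subset of $C^{0,\alpha}(I)$.
\item There is a map, with $Z$ a convergent sequence together with its limit, for which one infinitely supported measure is the unique limit-maximizing measure throughout a nonempty open subset of $C^{0,\alpha}(I)$.
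\end{enumerate}
\end{thmx}

Hunt \& Ott \cite{HO96} expected periodic optimization to be typical in a probabilistic sense. Recall from \cite{HSY92} that a Borel subset of a Banach space is \emph{shy} if all its translates are null for some compactly supported probability measure, and that a set is \emph{prevalent} if its complement lies in a shy set. Hao, Koval \& Li \cite{HKL26} proved that periodic optimization is prevalent among Lipschitz potentials on a subshift of finite type. The corresponding strengthening of Theorem~\ref{t_TFO} is false.

\begin{thmx}[Failure of prevalence]\label{t_prevalence}
There is a volume-preserving, piecewise affine, uniformly expanding full-branch map of $X=[0,1]^3$ with the following property. For every compact set $H\subseteq C^{0,1}(X)$ there exist $\phi\in C^{0,1}(X)$ and a nonatomic measure $\mu$ such that $\mu$ is the unique limit-maximizing measure for $\phi+h$, for every $h\in H$. Thus finite optimization holds on an open dense subset of $C^{0,1}(X)$, but is not prevalent.
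\end{thmx}

Two recent papers are closest to these results. Huang, Jenkinson, Xu \& Zhang \cite{HJXZ26} obtained a dichotomy for shifts on finite alphabets, in which the Markov boundary plays the role of $Z$. Huang, Jenkinson, Xu, Xu \& Zhang \cite{HJXXZ26} proved typical periodic optimization for all countable Markov shifts with a periodic orbit, in the usual symbolic metric. Their reduction to a finite alphabet uses the fact that distinct symbols are a unit distance apart, and, as they point out, it is unavailable for metrics with compact completion. Theorem~\ref{t_interval}~(iv) shows that in the Euclidean metric even finiteness of the support can fail. The device of adding a bump function to force returns to a fixed set also appears in \cite{HJXXZ26}. So does a failure of prevalence, expressed through translates of compact sets, which there is caused by the absence of maximizing measures. In Theorem~\ref{t_prevalence} the set $\cM$ is compact, and the cause is an aperiodic optimum.

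The proofs in \cite{Co16,HLMXZ19} start from the closing lemma of Bressaud \& Quas \cite{BQ07}, which rests on finite entropy. Limits of infinitely many branches can form a continuum, as they do in Theorem~\ref{t_prevalence}, and then this lemma does not apply. We replace it by a variational choice of periodic orbit: we minimize the average cost plus a small multiple of the period. Minimality makes every shortcut across the chosen orbit expensive, and this turns out to be enough (Proposition~\ref{p_cycle}). The argument takes place in the framework of discrete weak KAM theory (see e.g.~\cite{Za23}), and uses neither the Ma\~n\'e lemma nor the theorem of Contreras. Our locking argument develops those of \cite{YH99,BZ15,HJL25}.

We mention two limitations. We do not treat $C^r$ or analytic potentials. We also do not know whether Theorem~\ref{t_structure} holds for uncountable $O$. A system with finitely many cells that share faces is covered by Theorem~\ref{t_TFO} only after passing to the disjoint union of the cells, that is, for piecewise H\"older potentials.

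\subsection{Organisation of the article}
Section~\ref{s_notation} fixes notation, and Section~\ref{s_systems} contains basic facts about Markov systems. The variational selection of cycles is carried out in Section~\ref{s_cycles}. In Section~\ref{s_TFO} we prove Theorems~\ref{t_structure} and~\ref{t_TFO} and the first half of Theorem~\ref{t_interval}. The second half is proved in Section~\ref{s_failure}, and Theorem~\ref{t_prevalence} in Section~\ref{s_prevalence}.

\section{Notation}\label{s_notation}

Replacing $d$ by $d^\alpha$ preserves Definition~\ref{d_system} and turns H\"older functions into Lipschitz functions. We may therefore work in the space $\Lip(X)$, with norm $\|\phi\|\coloneqq\|\phi\|_\infty+\Lip(\phi)$.

For a finite signed measure $\nu$, write $\langle\nu,\phi\rangle\coloneqq\int\phi\,\mathrm{d}\nu$ and $\|\nu\|_*\coloneqq\sup\{\langle\nu,\phi\rangle:\|\phi\|\le1\}$. This norm induces the weak$^*$ topology on probability measures, and $\dist$ refers to it. Put $Q(\phi)\coloneqq\max_{\nu\in\cM}\langle\nu,\phi\rangle$. Limit-maximizing measures will be called \emph{maximizers} for short. The open set of potentials with the finite locking property is denoted by $\Flock$. A \emph{bump} is a Lipschitz function with values in $[0,1]$.

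A path $w$ has length $|w|$, and $w|_j$ is its initial part of length $j$. For $x$ in the initial cell of $w$, put
\[
S(w,x)\coloneqq\sum_{j=0}^{|w|-1}\delta_{g_{w|_j}(x)}.
\]
With $\Lambda\coloneqq L/(1-\theta)$, the contraction hypothesis gives
\begin{equation}\label{e_distortion}
\|S(w,x)-S(w,y)\|_*\le\Lambda\,d(x,y).
\end{equation}

\section{Markov systems}\label{s_systems}

\subsection{Closing and stability}

\begin{lemma}\label{l_closing}
Let $w=w_1\cdots w_k$ be a closed path, and let $x_i$ lie in the initial cell of $w_i$, with indices taken modulo $k$. Then
\[
\Bigl\|\,|w|\mu_w-\sum_{i=1}^kS(w_i,x_i)\Bigr\|_*\le\Lambda\sum_{i=1}^kd\bigl(g_{w_i}(x_i),x_{i+1}\bigr).
\]
\end{lemma}

\begin{proof}
Let $J$ be the sum on the right. Applying \eqref{e_distortion} to the remaining path at each junction shows that $S(w^n,x_1)$ is within $n\Lambda J$ of $n\sum_iS(w_i,x_i)$. It is also within $\Lambda\diam X$ of $n|w|\mu_w$. Divide by $n$ and let $n\to\infty$.
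\end{proof}

\begin{lemma}\label{l_stability}
Let $\cD\subseteq\cM$ be nonempty and closed. Suppose that $\langle\nu,\psi\rangle=0$ for $\nu\in\cD$, and that $\dist(\nu,\cD)\le-K\langle\nu,\psi\rangle$ for all $\nu\in\cM$, where $K>0$. If $\|h\|<1/K$, then the maximizers for $\psi+h$ are exactly the measures that maximize $\langle\cdot,h\rangle$ over $\cD$.
\end{lemma}

\begin{proof}
If $\nu'\in\cD$ is nearest to $\nu$, then $\langle\nu,\psi+h\rangle\le\langle\nu',\psi+h\rangle-(1/K-\|h\|)\dist(\nu,\cD)$.
\end{proof}

Given a bump $\chi$, call $\phi$ \emph{$\chi$-coercive} if there is $\kappa>0$ such that
\begin{equation}\label{e_coercive}
Q(\phi)-\langle\nu,\phi\rangle+\langle\nu,\chi\rangle\ge\kappa\quad\text{for all }\nu\in\cM.
\end{equation}
This is an open condition on $\phi$. Since $\cM$ is compact, it holds if and only if $\langle\nu,\chi\rangle>0$ for every maximizer $\nu$.

\begin{lemma}\label{l_coercive}
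If $\langle\mu,\chi\rangle>0$ for some maximizer $\mu$ for $\phi$, then $\phi+t\chi$ is $\chi$-coercive for all $t>0$.
\end{lemma}

\begin{proof}
A maximizer $\nu$ for $\phi+t\chi$ satisfies $t\langle\nu-\mu,\chi\rangle\ge\langle\mu-\nu,\phi\rangle\ge0$.
\end{proof}

\subsection{Interval maps}\label{ss_interval}
An \emph{expanding Markov interval map} $T$ is given by countably many disjoint open intervals $I_a$ with dense union in $I$, such that:
\begin{enumerate}[label=(\alph*)]
\item $T$ maps each $I_a$ homeomorphically onto an open interval, which contains every $I_b$ that it meets;
\item $|x-y|\le L\theta^n|T^nx-T^ny|$ whenever $T^jx$ and $T^jy$ lie in a common interval $I_{a_j}$ for each $0\le j<n$;
\item the graph with an edge from $b$ to $a$ whenever $I_b\subseteq T(I_a)$ is strongly connected.
\end{enumerate}
The cells $\overline{I_a}$ and the inverse branches form a Markov system whose overlap set is countable. We write $\cM(I,T)$ for the invariant probability measures giving full mass to $\bigcup_aI_a$. For the Gauss map, \cite{HJL25} also admits an atom at $0$, and shows that this does not change the closure.

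\begin{lemma}\label{l_closure}
For an expanding Markov interval map, $\cM=\overline{\cM(I,T)}$.
\end{lemma}

\begin{proof}
Let $\mu\in\cM(I,T)$ be ergodic. A typical point is generic for $\mu$ and returns infinitely often to its own interval $I_a$. Read backwards, its orbit up to a return time $n$ follows a closed path $w$. By Lemma~\ref{l_closing}, $\mu_w$ is within $O(1/n)$ of the empirical measure, so $\mu\in\cM$. The ergodic decomposition gives $\overline{\cM(I,T)}\subseteq\cM$.

Conversely, let $w$ be a closed path. The graph is not a single cycle, since otherwise $T$ would permute the intervals, contradicting (b). So some closed path $w'$ at the same vertex does not commute with $w$. Concatenating the blocks $w^kw'$ and $w'w^k$ independently, and averaging over shifts, gives a nonatomic shift-invariant measure on itineraries. Every point has at most two itineraries, so the projection of this measure to $I$ is nonatomic. It therefore gives no mass to endpoints, and lies in $\cM(I,T)$. By \eqref{e_distortion} it tends to $\mu_w$ as $k\to\infty$.
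\end{proof}

\section{Optimal cycles for Lipschitz costs}\label{s_cycles}

In this section $Y$ is any compact metric space, $c\colon Y\times Y\to\R$ is Lipschitz, and $\chi$ is a bump on $Y$. A \emph{cycle} is a sequence $\sigma=(y_i)_{i\in\Z/n\Z}$ in $Y$, with $n\ge1$. Its length, cost and weight are
\[
|\sigma|\coloneqq n,\qquad c(\sigma)\coloneqq\sum_ic(y_i,y_{i+1}),\qquad\chi(\sigma)\coloneqq\sum_i\chi(y_i).
\]
A point $y$ is \emph{active} if $\chi(y)>0$. The weight will allow us to confine perturbations to a single cell. On a first reading one may take $\chi\equiv1$.

\begin{prop}\label{p_cycle}
Suppose there is $\kappa>0$ such that every cycle satisfies
\begin{equation}\label{e_hyp}
c(\sigma)\ge0\quad\text{and}\quad c(\sigma)+\chi(\sigma)\ge\kappa|\sigma|,
\end{equation}
and suppose that $\inf\{c(\sigma)/\chi(\sigma):\chi(\sigma)>0\}=0$. Then for each $\epsilon>0$ there is a cycle $\gamma$ of positive weight, with $\beta\coloneqq c(\gamma)/\chi(\gamma)\le\epsilon$, such that every cycle $\sigma=(y_i)$ satisfies
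\begin{equation}\label{e_cycle}
c(\sigma)-\beta\chi(\sigma)+2\epsilon E(\sigma)\ge0,\qquad\text{where }E(\sigma)\coloneqq\sum_{y_i\text{ active}}d(y_i,F)
\end{equation}
and $F$ is the set of points of $\gamma$.
\end{prop}

\begin{proof}
A cycle of zero cost would serve as $\gamma$, so assume there is none. By \eqref{e_hyp}, cycles of bounded cost and weight have bounded length. Compactness then gives
\[
\delta_M\coloneqq\inf\{c(\sigma):\chi(\sigma)\le M\}>0\quad\text{for every }M\ge1.
\]

\smallskip
\emph{Step 1: the choice of $\gamma$.} For $\lambda>0$, let $\gamma=(x_i)_{i\in\Z/p\Z}$ minimize
\[
c(\sigma)/\chi(\sigma)+\lambda\chi(\sigma)
\]
among cycles of positive weight. A minimizer exists: along a minimizing sequence the weight, cost and length are bounded, and the positivity of $\delta_M$ keeps the weight away from $0$. Put $P\coloneqq\chi(\gamma)$ and $\beta\coloneqq c(\gamma)/P$. As $\lambda\to0$ we have $\beta+\lambda P\to0$. Also $P\to\infty$, because $P\le M$ implies $\beta\ge\delta_M/M$.

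Put $b(y,y')\coloneqq c(y,y')-\beta\chi(y)$. Then $b(\gamma)=0$, and minimality gives
\begin{equation}\label{e_min}
b(\sigma)\ge\lambda q(P-q)\quad\text{for every cycle $\sigma$ of weight }q.
\end{equation}
Let $\ell\coloneqq2\Lip(c)+\Lip(\chi)+1$. If $\beta\le1$, moving one entry of a sequence by a distance $r$ changes its $b$-cost, and its weight, by at most $\ell r$. Fix an integer $N\ge\max\{1,\ell/\epsilon\}$ and put $M\coloneqq\max\{1,8\ell N/\epsilon\}$. Choose $\lambda$ so small that
\begin{equation}\label{e_lambda}
\beta\le\min\{\epsilon,1\},\quad P>(2N+1)(M+1),\quad M(\beta+\lambda P)\le\delta_M,\quad2\ell\lambda P\le\epsilon.
\end{equation}
We claim that
\begin{equation}\label{e_short}
b(\sigma)\ge\lambda MP/2\quad\text{whenever }\chi(\sigma)\le P-M.
\end{equation}
If $\chi(\sigma)\le M$, then $b(\sigma)\ge\delta_M-\beta M\ge\lambda MP$. Otherwise both $q$ and $P-q$ in \eqref{e_min} are at least $M$, and one of them is at least $P/2$.

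\smallskip
\emph{Step 2: detours.} Choose numbers $u_i$, $i\in\Z/p\Z$, with $u_{i+1}-u_i=b(x_i,x_{i+1})$. A \emph{detour} from $i$ to $j$ is a sequence $\omega=(x_i,y_1,\dots,y_k,x_j)$ with $k\ge0$. Let $r(\omega)$ be the sum of $b$ over its consecutive pairs, minus $u_j-u_i$. Let $E(\omega)$ be the sum of $d(y_l,F)$ over its active interior points $y_l$.

Let $(i,j)$ be the set of indices passed strictly between $i$ and $j$ when moving forwards around $\Z/p\Z$; if $i=j$, this means all indices except $i$. Let $s(i,j)$ be the total weight of the corresponding points of $\gamma$. Replacing these points by $y_1,\dots,y_k$ produces a cycle with $b$-cost $r(\omega)$ and weight
\begin{equation}\label{e_weight}
q=P-s(i,j)+\sum_l\chi(y_l).
\end{equation}

\emph{Claim.} If $\omega$ has at most $2N$ active interior points, then $r(\omega)+\epsilon E(\omega)\ge0$.

Here $q\le P+2N\le2P$, so \eqref{e_min} gives
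\begin{equation}\label{e_excess}
r(\omega)\ge-2\lambda P\max\{q-P,0\}\ge-4N\lambda P.
\end{equation}
We may therefore assume that $E(\omega)<4N\lambda P/\epsilon$. Move every active interior point to a nearest point of $F$. This changes $r$ by at most $\ell E(\omega)<\lambda MP/2$. It breaks $\omega$ into detours $\omega_0,\dots,\omega_n$ without active interior points, where $n\le2N$ and $\omega_l$ goes from $i_l$ to $i_{l+1}$, with $i_0=i$ and $i_{n+1}=j$. By \eqref{e_weight} and \eqref{e_min}, each $r(\omega_l)$ is nonnegative.

If $s(i_l,i_{l+1})\ge M$ for some $l$, then $r(\omega_l)\ge\lambda MP/2$ by \eqref{e_short}, and so $r(\omega)\ge0$.

Otherwise, the forward walk around $\Z/p\Z$ from $i_0$ through $i_1,\dots,i_{n+1}$ collects weight at most $(2N+1)(M+1)<P$. It therefore makes less than a full turn, so $i_1,\dots,i_n$ are distinct elements of $(i,j)$. Hence $\sum_l\chi(y_l)\le s(i,j)+\ell E(\omega)$, that is, $q-P\le\ell E(\omega)$. By \eqref{e_excess} and \eqref{e_lambda}, $r(\omega)\ge-\epsilon E(\omega)$. The claim is proved.

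\smallskip
\emph{Step 3: arbitrary cycles.} If $\sigma$ has no active point, then $b(\sigma)=c(\sigma)\ge0$. Otherwise, after traversing $\sigma$ $N$ times, we may divide its active entries into consecutive groups of $N$. In each group take an entry closest to $F$, and move it to a nearest point of $F$. The total displacement is at most $E(\sigma)/N$, so $b$ changes by at most $\epsilon E(\sigma)$. The new cycle is a concatenation of detours, each with at most $2N$ active interior points, and its $b$-cost is the sum of their values of $r$. By the claim this sum is at least $-\epsilon E(\sigma)$. Thus $b(\sigma)\ge-2\epsilon E(\sigma)$, which is \eqref{e_cycle}.
\end{proof}

\section{Typical finite optimization}\label{s_TFO}

We fix a Markov system. A point outside $Z$ has a neighbourhood that meets only the finitely many cells containing that point. We will repeatedly use the fact that a limit of measures $\mu_w$ with $|w|$ bounded has finite support.

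\subsection{Finitely supported maximizers}

\begin{prop}\label{p_regular}
Suppose some maximizer for $\phi$ gives positive mass to $X\smallsetminus(Z\cup O)$. Then $\phi$ is a limit of potentials having a finitely supported maximizer.
\end{prop}

\begin{proof}
Choose a point $z\notin Z\cup O$ in the support of this maximizer, and an open neighbourhood $U$ of $z$ that meets exactly one cell $X_v$. Take bumps $\chi$ and $\eta$ supported in $U$, with $\chi(z)>0$ and $\eta=1$ on $\supp\chi$. By Lemma~\ref{l_coercive} we may assume \eqref{e_coercive}, and we normalise so that $Q(\phi)=0$.

There are closed paths $w$ with $\langle\mu_w,\phi\rangle$ arbitrarily close to $0$. By \eqref{e_coercive} we may take them with $\langle\mu_w,\chi\rangle\ge\kappa/2$, so they visit $v$. Let $\mathcal R$ be the set of closed paths at $v$ that do not visit $v$ in between. If $w\in\mathcal R$, $x\in X_v$, and $h$ is supported in $U$, then
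\begin{equation}\label{e_local}
\langle S(w,x),h\rangle=h(x).
\end{equation}

Put $K\coloneqq\Lambda(\|\phi\|+\|\chi\|+1)$, and define a cost on $Y\coloneqq X_v$ by
\[
c(x,y)\coloneqq\inf_{w\in\mathcal R}\bigl\{-\langle S(w,x),\phi\rangle+K\,d(g_w(x),y)\bigr\}.
\]
Let $\sigma=(y_i)$ be a cycle in $Y$. Choose $w_i\in\mathcal R$ for each $i$, let $w$ be their concatenation, and put
\[
\Gamma\coloneqq\sum_i\bigl\{-\langle S(w_i,y_i),\phi\rangle+K\,d(g_{w_i}(y_i),y_{i+1})\bigr\}.
\]
By Lemma~\ref{l_closing} and \eqref{e_local}, every $h$ supported in $U$ with $\|h\|\le\|\chi\|+1$ satisfies
\begin{equation}\label{e_transfer}
|w|\,\langle\mu_w,\phi+h\rangle\ge-\Gamma+\sum_ih(y_i).
\end{equation}
Taking $h=0$, and then $h=-\chi$, we obtain
\begin{equation}\label{e_length}
\Gamma\ge0\quad\text{and}\quad\Gamma+\chi(\sigma)\ge\kappa|w|\ge\kappa|\sigma|.
\end{equation}
In particular $c(x,x)\ge0$, so $c$ is finite. It is Lipschitz by \eqref{e_distortion}, and it satisfies \eqref{e_hyp}.

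Conversely, if a closed path $w$ visits $v$, the points of its periodic orbit at these visits form a cycle $\sigma_w$ with
\begin{equation}\label{e_back}
c(\sigma_w)\le-|w|\langle\mu_w,\phi\rangle\quad\text{and}\quad\chi(\sigma_w)=|w|\langle\mu_w,\chi\rangle.
\end{equation}
Hence the infimum of $c(\sigma)/\chi(\sigma)$ is $0$.

Let $\gamma$, $\beta$ and $F$ be given by Proposition~\ref{p_cycle}, and put
\[
h\coloneqq\beta\chi-2\epsilon\,\eta\,d(\cdot,F).
\]
Then $\|h\|=O(\epsilon)$, and we take $\epsilon$ small enough that $\|h\|\le1$. If $w$ visits $v$, then \eqref{e_back} and \eqref{e_cycle} give $\langle\mu_w,\phi+h\rangle\le0$. The same holds if $w$ avoids $v$, since then $\langle\mu_w,h\rangle=0$. Thus $Q(\phi+h)\le0$.

Finally take $\sigma=\gamma$, and choose the $w_i$ so that $\Gamma\to c(\gamma)$. The sum of $h$ over $\gamma$ is $\beta\chi(\gamma)=c(\gamma)$, so \eqref{e_transfer} gives $\langle\mu_w,\phi+h\rangle\to0$. By \eqref{e_length}, $|w|$ stays bounded. Any limit point of these $\mu_w$ is a finitely supported maximizer for $\phi+h$.
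\end{proof}

\begin{lemma}\label{l_atom}
If a maximizer $\mu$ for $\phi$ has an atom $z\notin Z$, then $\phi$ has a finitely supported maximizer.
\end{lemma}

\begin{proof}
Assume $Q(\phi)=0$, and put $a\coloneqq\mu(\{z\})$. Let $n_z$ be the number of cells containing $z$, and let $B$ be the open ball about $z$ of small radius $\rho$. Some finite convex combination $\nu$ of the measures $\mu_w$ has $\nu(B)>a/2$ and $\langle\nu,\phi\rangle>-\rho$. Its components with $\mu_w(B)\ge a/4$ have total weight at least $a/4$, so one of them has $\langle\mu_w,\phi\rangle\ge-4\rho/a$.

This orbit makes $k\ge a|w|/(4n_z)$ visits to $B$ at one and the same vertex. Cut $w$ at these visits into closed paths $w_1,\dots,w_k$, and apply Lemma~\ref{l_closing} to each of them separately:
\[
\sum_i-|w_i|\langle\mu_{w_i},\phi\rangle\le4\rho|w|/a+2k\rho\Lambda\|\phi\|=O(k\rho).
\]
All terms are nonnegative, and at least half of the $w_i$ have length at most $8n_z/a$. One of these satisfies $\langle\mu_{w_i},\phi\rangle\ge-O(\rho)$. Now let $\rho\to0$.
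\end{proof}

\subsection{Locking}

A finite set can carry many measures in $\cM$. Under coercivity, the maximizers among them form a polytope, away from which the integral decreases linearly.

\begin{prop}\label{p_locking}
Let $\chi$ be a bump whose support is disjoint from $Z$. If $\phi$ is $\chi$-coercive and has a finitely supported maximizer $\mu$, then $\phi$ lies in the closure of $\Flock$.
\end{prop}

\begin{proof}
Assume $Q(\phi)=0$, and put $F\coloneqq\supp\mu$. We first find a polytope $\cP\subseteq\cM$, containing $\mu$ and consisting of measures on $F$, and a constant $K$, such that
\begin{equation}\label{e_polytope}
\dist(\nu,\cP)\le K\langle\nu,\,d(\cdot,F)-\phi\rangle\quad\text{for all }\nu\in\cM.
\end{equation}
By convexity and continuity it suffices to treat $\nu=\mu_w$. Let $(y_t)_{t\in\Z/n\Z}$ be its periodic orbit, where $n=|w|$, and let $v_t$ be the vertex at time $t$. Put $E\coloneqq\sum_td(y_t,F)$ and $\Delta\coloneqq-\sum_t\phi(y_t)\ge0$. We must show that $n\dist(\mu_w,\cP)=O(E+\Delta)$, with constants independent of $w$.

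\smallskip
\emph{Step 1: pieces.} Put $F_0\coloneqq F\cap\supp\chi$. A \emph{label} is a pair $(v,z)$ with $z\in F_0\cap X_v$; there are finitely many labels. Take $\rho>0$ so small that the $\rho$-balls about points of $F$ are disjoint, that $\chi$ vanishes on those centred outside $F_0$, and that the one about $z\in F_0$ meets only cells containing $z$. Call a time $t$ a \emph{stop}, with label $(v_t,z)$, if $d(y_t,z)<\rho$ for some $z\in F_0$. At all other times,
\begin{equation}\label{e_chi}
\chi(y_t)\le d(y_t,F)/\rho.
\end{equation}
If there are no stops, \eqref{e_coercive} gives $\kappa n\le\Delta+E/\rho$, which suffices. Otherwise the stops divide the orbit into \emph{pieces}, each running from one stop up to, but not including, the next.

A segment of the orbit from a stop to a stop can be completed to a closed path by adding a path of bounded length, since only finitely many pairs of vertices occur. By Lemma~\ref{l_closing} there is thus a constant $B$, independent of $w$ and $\rho$, such that every such segment, of length $m$ say, satisfies
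\begin{equation}\label{e_segment}
-\sum\phi(y_t)\ge-B\quad\text{and}\quad\sum(\chi-\phi)(y_t)\ge\kappa m-B.
\end{equation}
Call a piece \emph{long} if its length exceeds $n_0\coloneqq2(2B+1)/\kappa$. If there are long pieces, apply the second inequality of \eqref{e_segment} and \eqref{e_chi} to each of them, and the first inequality to the segments between them. This gives
\[
\Delta\ge\sum_{\text{long}}(\kappa m-2B-1)-E/\rho\ge\frac\kappa2\sum_{\text{long}}m-E/\rho.
\]
Call a piece \emph{good} if it is not long and stays at distance less than $\rho$ from $F$, and \emph{bad} otherwise. The bad pieces that are not long have total length at most $n_0E/\rho$. So all bad pieces together have length $O(E+\Delta)$.

\smallskip
\emph{Step 2: the polytope.} The \emph{pattern} of a good piece consists of its initial label, the label of the next stop, and its sequence of nearest points in $F$. The set of patterns that occur, as $w$ varies, is finite and decreases as $\rho$ decreases. Fix $\rho$ so small that this set has stabilised, and regard its elements as the edges of a finite graph $\mathcal G$ on the labels.

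Each cycle of $\mathcal G$ defines a probability measure on $F$, by counting the points in its patterns. This measure lies in $\cM$: each pattern is realised with arbitrary precision, the realisations can be concatenated because their vertices match, and Lemma~\ref{l_closing} applies. Let $\cP$ be the convex hull of $\mu$ and the measures of the simple cycles of $\mathcal G$.

A maximal run of good pieces traces a path in $\mathcal G$, which splits into simple cycles and a remainder of bounded length. If there are bad pieces, the number of runs is at most the number of bad pieces. If there are none, the path is closed and there is no remainder. Discard the bad pieces and the remainders, which have total length $O(E+\Delta)$, and move the other points to their nearest points in $F$, through a total distance at most $E$. What is left is a multiple of a measure in $\cP$. This proves \eqref{e_polytope}.

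\smallskip
\emph{Step 3: conclusion.} Let $\cD\coloneqq\{\nu\in\cP:\langle\nu,\phi\rangle=0\}$, a nonempty face of $\cP$. Writing $\nu'\in\cP$ as a convex combination of vertices shows that $\dist(\nu',\cD)\le-K'\langle\nu',\phi\rangle$ for some $K'$. Combined with \eqref{e_polytope}, this shows that for each $\epsilon>0$ the potential $\psi\coloneqq\phi-\epsilon\,d(\cdot,F)$ satisfies the hypotheses of Lemma~\ref{l_stability}. There are arbitrarily small $h$ whose integrals at the vertices of $\cD$ are pairwise distinct. For such $h$, the lemma gives $\psi+h\in\Flock$.
\end{proof}

\subsection{Proofs of the positive results}

\begin{proof}[\bf Proof of Theorem~\ref{t_structure}]
The union of $\Flock$ and the complement of its closure is open and dense. So it suffices to show that $\phi$ lies in the closure of $\Flock$ whenever some maximizer for $\phi$ is not supported on the closed set $Z$.

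Choose a bump $\chi_0$, with support disjoint from $Z$, that has positive integral for this maximizer. By Lemma~\ref{l_coercive} we may assume that $\phi$ is $\chi_0$-coercive. Let $\mu$ be a maximizer, so that $\mu(X\smallsetminus Z)>0$. Since $O$ is countable, either $\mu$ gives positive mass to $X\smallsetminus(Z\cup O)$, or it has an atom outside $Z$. By Proposition~\ref{p_regular} or Lemma~\ref{l_atom}, $\phi$ is a limit of potentials having finitely supported maximizers. Those close enough to $\phi$ are still $\chi_0$-coercive, and Proposition~\ref{p_locking} applies to them.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t_TFO}]
With finitely many vertices $Z$ is empty, so the first assertion follows from Theorem~\ref{t_structure}. Part (i) is the case of one vertex.

For (ii), the endpoints of the images cut $I$ into finitely many open intervals $J$. By the Markov property, each $I_a$ lies in one of them. Take the sets $\overline J$ as cells. For each pair with $J\subseteq T(I_a)$, take an edge from $J$ to the interval containing $I_a$, carrying the inverse of $T|_{I_a}$. This system has finitely many vertices, a finite overlap set, and the same periodic measures as before. Now use Lemma~\ref{l_closure}.
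\end{proof}

For the Gauss map, the inverse branches $x\mapsto1/(a+x)$ are $1$-Lipschitz and their pairwise compositions are $\frac14$-Lipschitz. So we may take $L=2$ and $\theta=\frac12$.

\begin{proof}[\bf Proof of Theorem~\ref{t_interval}~(i) and (ii)]
Part (ii) is immediate from Theorem~\ref{t_structure}. For (i), intersect the open dense set of that theorem with the open dense set of potentials that are injective on $Z$. If $\card Z\le2$, distinct probability measures on $Z$ give such a potential distinct integrals. So the maximizer is unique in alternative (ii) as well.
\end{proof}

\section{Failure of typical finite optimization}\label{s_failure}

Small cells near $Z$ can force an orbit to follow a prescribed itinerary for a long time. We use this to prescribe the part of $\cM$ that lives on $Z$. Here norms refer to $C^{0,\alpha}(I)$ and its dual.

\begin{prop}\label{p_realise}
Let $Z\subseteq[0,\frac12]$ be countable and compact, and let $\cD$ be a closed convex set of probability measures on $Z$. Suppose there are words $(z^n_1,\dots,z^n_n)\in Z^n$ and measures $\mu_n\in\cD$, for $n\ge1$, such that:
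\begin{enumerate}[label=\rm(\alph*)]
\item each isolated point of $Z$ occurs in infinitely many of the words;
\item each element of $\cD$ is a subsequential limit of $(\mu_n)$;
\item $\bigl\|\sum_{i=n-k+1}^n\delta_{z_i^n}-k\mu_n\bigr\|_*$ is bounded, uniformly in $1\le k\le n$.
\end{enumerate}
Then there is a piecewise affine expanding Markov map with accumulation set $Z$, and a potential $\psi$, such that for all small $h$ the maximizers for $\psi+h$ are exactly the measures that maximize $\langle\cdot,h\rangle$ over $\cD$.
\end{prop}

\begin{proof}
Choose inductively open intervals $J^n_i\subseteq(0,\frac23)$, for $1\le i\le n$, with $J_i^n$ contained in the $2^{-n}$-neighbourhood of $z^n_i$. We require that their closures be disjoint from each other and from $Z$, that $|J^n_{i+1}|=2|J_i^n|$, and that $|J^n_n|\le\frac16$. This is possible because $Z$ is nowhere dense and the finitely many closures already chosen avoid $Z$. Divide each component of $(0,\frac23)\smallsetminus\bigl(Z\cup\bigcup\overline{J_i^n}\bigr)$ into four equal open intervals, called \emph{fillers}. Put $I_0\coloneqq(\frac23,1)$.

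Let $T$ map $I_0$ affinely onto $(0,1)$, map $J_i^n$ affinely onto $J^n_{i+1}$ for $i<n$, and map each $J_n^n$ and each filler affinely onto $I_0$. This is an expanding Markov map with slopes at least $2$. By (a) its accumulation set is $Z$.

Cut a periodic orbit at its visits to $\overline{I_0}$. Each block consists of one point of $\overline{I_0}$ followed by nothing, by one point in a filler cell, or by points in $\overline{J^n_{n-k+1}},\dots,\overline{J^n_n}$. By (c), and since $n2^{-\alpha n}$ is bounded, the sum of the Dirac measures along a block is within a constant $K$ of the length of the block times an element of $\cD$.

Put $\psi(x)\coloneqq-6\max\{0,x-\frac12\}$. This function is nonpositive, vanishes on $Z$, and is at most $-1$ on $\overline{I_0}$. Hence $\dist(\nu,\cD)\le-K\langle\nu,\psi\rangle$ for periodic $\nu$, and so for all $\nu\in\cM$. The periodic measure with itinerary $I_0,J^n_1,\dots,J^n_n$ is within $O(1/n)$ of $\mu_n$, so $\cD\subseteq\cM$ by (b). Now apply Lemma~\ref{l_stability}.
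\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t_interval}~(iii) and (iv)]
(iii) Let $Z=\{c_1,c_2,c_3\}\subseteq[0,\frac12]$. Take a dense sequence $(\xi_k)$ of unit vectors in the plane of signed measures on $Z$ with total mass zero. Let $\cD$ be a scaled and translated copy of the Minkowski sum $\sum_k2^{-k}[0,\xi_k]$, lying in the interior of the triangle of probability measures. Choose $(\mu_n)$ in $\cD$ satisfying (b).

If $\mu_n=\sum_jp_j\delta_{c_j}$, list the numbers $m/p_j$, for $m\ge1$ and $1\le j\le3$, in nondecreasing order, and record the corresponding letters $c_j$. An initial segment ending at the number $t$ contains $c_j$ exactly $p_jt+O(1)$ times, and so has length $t+O(1)$, with absolute constants. The first $n$ letters therefore form words satisfying (a) and (c).

If $\langle\xi_k,h\rangle=0$ for some $k$, then $\langle\cdot,h\rangle$ attains its maximum over $\cD$ on a set containing a segment. Such $h$ are dense in $C^{0,\alpha}(I)$, and Proposition~\ref{p_realise} gives the result.

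(iv) Let $Z=\{0\}\cup\{2^{-j}:j\ge1\}$ and $\cD=\{\mu\}$, where $\mu\coloneqq\sum_j2^{-j}\delta_{2^{-j}}$. Put $z_i^n\coloneqq2^{-j}$ when $i$ is an odd multiple of $2^{j-1}$. Among $k$ consecutive indices, the number of occurrences of $2^{-j}$ differs from $k2^{-j}$ by at most $1$. Subtracting from a test function its value at $0$, we see that the norm in (c) is at most $\sum_j2^{-\alpha j}$. Proposition~\ref{p_realise} again applies.
\end{proof}

\section{Failure of prevalence}\label{s_prevalence}

Let $X=[0,1]^3$ with the Euclidean metric. For $n\ge1$, $0\le i<2^n$ and $j\in\{0,1\}$, put
\[
g_{n,i,j}(x,y,z)\coloneqq\Bigl(\frac{1+x}{2^n},\ \frac{i+z}{2^n},\ \frac{j+y}{2}\Bigr).
\]
These affine maps are $\frac12$-Lipschitz, and their images tile $(0,1]\times[0,1]^2$. They are thus the inverse branches of a volume-preserving full-branch map $T$.

As for interval maps, $\cM$ is the closure of the set of $T$-invariant measures carried by the open tiles. One inclusion is proved as in Lemma~\ref{l_closure}. For the other, let $w'$ be the path with $g_{w'}=g_{2,1,0}^2$, a map that sends $X$ into its interior. Then the periodic orbit of $w^kw'$ lies in the open tiles, and $\mu_{w^kw'}\to\mu_w$.

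As $n\to\infty$, the branches accumulate on all the maps $(x,y,z)\mapsto(0,s,y/2)$, $s\in[0,1]$. So on the face $x=0$ the state can record any two consecutive terms of an arbitrary sequence. We will place an odometer there, at scales so small that the given potentials look affine. Their linear parts will be cancelled by Thue--Morse signs.

\begin{proof}[\bf Proof of Theorem~\ref{t_prevalence}]
By adding a sequence tending to $0$, we may assume that $H$ spans a dense subspace of $C(X)$. Let $H_0$ be a countable dense subset of $H$. Put $\pi(s,s')\coloneqq(0,s,s'/2)$ and $\tilde h\coloneqq h\circ\pi$.

Call $\zeta\in(0,1)^2$ \emph{good} if, for each $h\in H_0$, the function $\tilde h$ is differentiable at $\zeta$ and $\zeta$ is a Lebesgue point of $\nabla\tilde h$. By the theorems of Rademacher and Lebesgue, almost every point is good. Since $H_0$ is totally bounded in the Lipschitz norm, differentiability at a good point is uniform in $h\in H_0$.

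\smallskip
\emph{Step 1: construction.} For a $2$-adic integer $t\in\Z_2$ with digits $t_0,t_1,\dots$, put $\varepsilon^k_t\coloneqq(-1)^{t_0+\dots+t_k}$. We construct $2^k$-periodic sequences $(y^k_t)$ in $(\frac14,\frac34)$ such that all the points $\zeta^k_t\coloneqq(y_t^k,y^k_{t-1})$ are good. Begin with any such $y^1$ having $y^1_0\ne y^1_1$, and put $\rho_0\coloneqq|y_0^1-y_1^1|/2$. Implied constants below depend only on $H$ and $\rho_0$. Given $y^k$, set
\[
y^{k+1}_t\coloneqq y_t^k+\rho_k\bigl(\varepsilon^k_t+4^{-k}\xi_t\bigr),
\]
where $0<\rho_k\le\rho_{k-1}/100$ and $(\xi_t)$ is a $2^{k+1}$-periodic sequence in $[-1,1]$. We require that, for all $t$ and all $h\in H_0$,
\begin{gather}
D^k_t\coloneqq\tilde h(\zeta_t^{k+1})-\tilde h(\zeta^k_t)=\rho_k\nabla\tilde h(\zeta_t^k)\cdot(\varepsilon_t^k,\varepsilon^k_{t-1})+O(4^{-k}\rho_k),\label{e_taylor}\\
\bigl|\nabla\tilde h(\zeta^{k+1}_t)-\nabla\tilde h(\zeta_t^k)\bigr|\le4^{-k}.\label{e_gradient}
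\end{gather}
Condition \eqref{e_taylor} holds for all small $\rho_k$, by uniform differentiability. Now choose the $2^{k+1}$ values $\xi_t$ independently and uniformly. Each $\zeta_t^{k+1}$ is then uniformly distributed on a square of side $2\cdot4^{-k}\rho_k$ lying within $2\rho_k$ of $\zeta_t^k$, and is almost surely good. Apply the Lebesgue point property to a finite $(4^{-k}/3)$-net of $H_0$. It shows that \eqref{e_gradient} holds with probability tending to $1$ as $\rho_k\to0$. So the construction can be continued.

Let $y(t)\coloneqq\lim_ky_t^k$ for $t\in\Z_2$. If $s\equiv t$ modulo $2^k$ but not modulo $2^{k+1}$, then $\varepsilon_s^k=-\varepsilon_t^k$, and the rapid decrease of the $\rho_j$ gives
\begin{equation}\label{e_separation}
|y(s)-y(t)|\ge\rho_k.
\end{equation}
Put $p(t)\coloneqq\pi(y(t),y(t-1))$ and $\Omega\coloneqq p(\Z_2)$. Let $\mu$ be the image of Haar measure under $p$. It is nonatomic by \eqref{e_separation}. Each $\pi(\zeta_t^k)$ is the image of $\pi(\zeta^k_{t-1})$ under a limit of branches. By Lemma~\ref{l_closing}, the equidistribution on these $2^k$ points lies in $\cM$. Hence $\mu\in\cM$.

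\smallskip
\emph{Step 2: each $h\in H_0$ is a Lipschitz coboundary on $\Omega$, up to a constant.} By \eqref{e_gradient} we can write $\nabla\tilde h(\zeta_t^k)=\sum_{j=1}^ka^j_t$, where $a^j$ is $2^j$-periodic and $|a_t^j|=O(4^{-j})$. For $j\le k$, changing the digit $t_j$ reverses the sign of $\varepsilon_t^k$ and preserves every $2^j$-periodic sequence. So $a^j_t\varepsilon^k_t$ and $a^j_{t+1}\varepsilon_t^k$ both sum to zero over each block $l2^{j+1}\le t<(l+1)2^{j+1}$. Their sums over any interval of integers are therefore $O(2^{-j})$. By \eqref{e_taylor}, the sum of $D^k_t$ over any interval of length at most $2^{k+1}$ is $O(\rho_k)$.

It follows that $D^k_t$ equals its mean plus $u^k_t-u^k_{t-1}$, where $u^k$ is $2^{k+1}$-periodic and $|u^k_t|=O(\rho_k)$. The same is trivially true of $D^0_t\coloneqq\tilde h(\zeta^1_t)$. Summing over $k\ge0$ and using \eqref{e_separation}, we obtain $u\colon\Z_2\to\R$ with
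\begin{equation}\label{e_coboundary}
h(p(t))=\langle\mu,h\rangle+u(t)-u(t-1)\quad\text{and}\quad|u(s)-u(t)|=O(|y(s)-y(t)|).
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Let $(q_l)$ be a periodic orbit of the branches, so that $q_{l+1}=g_{n,i,j}(q_l)$ with $(n,i,j)$ depending on $l$. Let $p(t_l)$ be a point of $\Omega$ nearest to $q_l$, at distance $e_l$. Compare the third coordinates of $q_{l+1}$ and $p(t_{l+1})$. If $j=0$, we get $|y(t_{l+1}-1)-y(t_l)|\le2e_{l+1}+e_l$. If $j=1$, these coordinates are at least $\frac12$ and at most $\frac38$ respectively, so $e_{l+1}\ge\frac18$. In both cases
\[
|y(t_{l+1}-1)-y(t_l)|\le4(e_l+e_{l+1}).
\]
Summing \eqref{e_coboundary} around the orbit gives
\[
\sum_l\bigl(h(q_l)-\langle\mu,h\rangle\bigr)=\sum_l\bigl(u(t_l)-u(t_{l+1}-1)\bigr)+O\Bigl(\sum_le_l\Bigr)=O\Bigl(\sum_le_l\Bigr).
\]
By convexity and continuity there is thus a constant $K$ such that
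\[
|\langle\nu-\mu,h\rangle|\le K\langle\nu,d(\cdot,\Omega)\rangle\quad\text{for all }\nu\in\cM\text{ and }h\in H.
\]
Since $H$ spans a dense subspace of $C(X)$, this shows that $\mu$ is the only element of $\cM$ supported on $\Omega$. It also shows that $\mu$ is the unique maximizer for $\phi+h$ for all $h\in H$, where $\phi\coloneqq-(K+1)\,d(\cdot,\Omega)$.

Finite optimization holds on an open dense set by Theorem~\ref{t_TFO}. On the other hand, any Borel set containing all the potentials without this property contains a translate of every compact set. Such a set is not shy, so finite optimization is not prevalent.
\end{proof}

\end{document}
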